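\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\iso}{Iso}
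\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\age}{Age}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The optimal Fra\"iss\'e modulus of $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferenczi, Lopez-Abad, Mbombo and Todorcevic proved that $L_p(0,1)$ is a Fra\"iss\'e Banach space for $1\le p<\infty$, $p\ne4,6,8,\dots$. We determine the modulus of this property, up to a factor independent of the dimension. For $0<p<\infty$, $p\ne 2$, and for real or complex scalars, the largest distance, modulo the isometry group, between two $\de$-isometric embeddings of a $k$-dimensional subspace of $L_p(0,1)$, $k\ge2$, is of order
$\min\{1,\de/|\sin(\pi p/2)|\}^{2/(d+2p)}$,
where $d$ is the real dimension of the subspace. The constants are locally uniform in $p$. In particular, $L_p(0,1)$ is stable Fra\"iss\'e only for $p=2$, and the quasi-Banach spaces $L_p(0,1)$, $0<p<1$, are Fra\"iss\'e. The upper estimate follows from a quantitative form of the equimeasurability principle of Plotkin and Rudin.
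\end{abstract}

\maketitle

\section{Introduction}

A theorem of A. I. Plotkin \cite{Plo} and W. Rudin \cite{Ru} says that, when $p$ is not an even integer, the $L_p$-norms of the functions $1+\sum_j a_jf_j$ determine the joint distribution of the $f_j$. From it W. Lusky \cite{Lu} deduced that an isometry between finite dimensional subspaces of $L_p=L_p(0,1)$ can be approximated by surjective isometries of the whole space. V. Ferenczi, J. Lopez-Abad, B. Mbombo and S. Todorcevic \cite[Theorem 4.1]{FLMT} showed that this survives perturbation. For $1\le p<\infty$, $p\notin2\N$, given $k$ and $\vep>0$, there is $\de>0$ such that any two $\de$-isometric embeddings of a $k$-dimensional subspace of $L_p$ agree within $\vep$ after composing one of them with an isometry of $L_p$. They call such spaces \emph{Fra\"iss\'e}, and \emph{stable} Fra\"iss\'e when $\de$ can be chosen independently of $k$. The only known separable infinite dimensional Fra\"iss\'e Banach spaces are these $L_p$, the Hilbert space and the Gurarij space (see \cite{RaFa} for the present state of the subject). The last two are stable, and \cite[Problem 2.6]{FLMT} asks whether they are the only stable ones.

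The proof in \cite{FLMT} uses compactness, both of sets of measures and of the Banach--Mazur compactum, and it gives no relation between $k$, $\de$ and $\vep$. We find this relation. Let $\varpi_p(k,\de)$ be the best $\vep$ for given $k$ and $\de$, and let $d=k$ for real scalars and $d=2k$ for complex scalars. We prove that
\begin{equation}\label{eq:intro}
\varpi_p(k,\de)\asymp \min\Big\{1,\frac{\de}{|\sin(\pi p/2)|}\Big\}^{\frac{2}{d+2p}}
\qquad (0<p<\infty,\ p\ne2,\ k\ge2,\ 0<\de\le1).
\end{equation}
The constants depend neither on $k$ nor on $\de$, and they are uniform for $p$ in compact subsets of $(0,\infty)$. So the same formula gives the sharp H\"older exponent in each dimension, shows that $\de$ has to be exponentially small in $k$, and describes how homogeneity is lost as $p$ approaches an even integer. It also covers $0<p<1$, a range that is mentioned but not treated in \cite{FLMT}.

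We know of no earlier estimate of $\varpi_p(k,\de)$, but several results are closely related. For the particular subspaces $\ell_p^k$, $p\ge1$, there is a modulus independent of $k$, by work of G. Schechtman \cite{Sch} (see also \cite{Als} and \cite[Theorem 3.8]{FLMT}). By \eqref{eq:intro} this does not extend to all subspaces. For $p=1$ and a fixed dimension, our problem is akin to the stability of the inverse cosine transform, for which H\"older estimates are due to J. Bourgain and J. Lindenstrauss \cite{BL} and to D. Hug and R. Schneider \cite{HS}. S. Bobkov and F. G\"otze \cite{BG} used Fourier analysis to bound the Kantorovich distance of two measures by a power of the largest distance of their one-dimensional marginals. Sharp exponents for comparisons of this kind are studied in \cite{NS,Zi}. In our setting only one absolute moment of each marginal is controlled.

The number $d+2p$ also governs the almost isometric embeddings of $d$-dimensional subspaces of real $L_p$ into $\ell_p^N$, for fixed $d$; see \cite{BLM,Ma} for $p=1$, and the recent paper of Y. Li \cite{Li} for $p\ge1$. Applied to Euclidean subspaces, Li's theorem can be used to get the lower estimate in \eqref{eq:intro} for real scalars and $p\ge1$, $p\notin2\N$, with a constant depending on $k$ and $p$. Our construction uses, as \cite{Li} does, chaining and \v Sid\'ak's inequality.

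For the upper estimate we use the classical Fourier representation of $L_p$-norms (see \cite{Ko}), and couplings with prescribed homogeneous marginals, as in unbalanced optimal transport \cite{LMS}. The main step inserts a smooth function between two dual potentials, one scale at a time. It is a dual and smooth counterpart of the dyadic bounds for Wasserstein distances (see \cite{WB}). We smooth with respect to an arbitrary norm, instead of the Euclidean one. Every loss is then at most $C^d$, and it disappears on taking the power $2/(d+2p)$.

The paper is organized as follows. In \S\ref{sec:modulus} we state the main theorem and its consequences. Section \ref{sec:upper} contains the quantitative equimeasurability principle and the upper estimate. The lower estimate is proved in \S\ref{sec:lower}.

\section{The modulus of stability of $L_p(0,1)$}\label{sec:modulus}

The scalar field is $\F=\R$ or $\C$, and $\N=\{1,2,\dots\}$. On $\F^k$ we write $|\cdot|$ for the Euclidean norm and $\ip xu=\sum_jx_ju_j$, and we set $d:=\dim_\R\F^k$. Let $\iso(L_p)$ be the group of surjective linear isometries of $L_p$, and let $\age_k(L_p)$ be the set of its $k$-dimensional subspaces. As in \cite{FLMT}, $\Emb_\de(X,L_p)$ is the set of linear maps $\ga:X\to L_p$ such that
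\[
(1+\de)^{-1}\nrm x\le\nrm{\ga x}_p\le(1+\de)\nrm x\qquad(x\in X).
\]
For $p<1$ the same definitions are used with the quasi-norm $\nrm f_p=(\int|f|^p)^{1/p}$.

\begin{definition}
The \emph{optimal modulus of stability} of $L_p$ is
\[
\varpi_p(k,\de):=\sup_{X\in\age_k(L_p)}\ \sup_{\ga,\eta\in\Emb_\de(X,L_p)}\ \inf_{g\in\iso(L_p)}\nrm{g\circ\ga-\eta}.
\]
The space $L_p$ is \emph{Fra\"iss\'e} when $\lim_{\de\to0}\varpi_p(k,\de)=0$ for every $k$, and \emph{stable Fra\"iss\'e} when the convergence is uniform in $k$.
\end{definition}

For $p=2$ one has $\varpi_2(k,\de)\le2\de$ \cite[Example 2.4]{FLMT}. Given $\de>0$, set
\[
s_p:=|\sin(\pi p/2)|,\qquad \theta_p(k,\de):=\min\{1,\de/s_p\}^{2/(d+2p)},
\]
where $\de/0=\infty$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every integer $P\ge2$ there is $C\ge1$ such that, for all $p\in[1/P,P]\setminus\{2\}$, $k\ge2$ and $0<\de\le1$,
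\[
C^{-1}\theta_p(k,\de)\le\varpi_p(k,\de)\le C\,\theta_p(k,\de).
\]
The upper estimate also holds for $k=1$.
\end{theorem}

The next statements follow at once.

\begin{corollary}
Let $0<p<\infty$, $p\ne2$, and let $C$ be as above.
\begin{enumerate}[(a)]
\item $L_p$ is Fra\"iss\'e if and only if $p\notin2\N$.
\item If $p\notin2\N$, $k\ge2$ and $0<\vep<1/C$, then the supremum $\de(k,\vep)$ of those $\de\le1$ for which $\varpi_p(k,\de)\le\vep$ satisfies
\[
s_p\,(\vep/C)^{p+d/2}\le\de(k,\vep)\le s_p\,(C\vep)^{p+d/2}.
\]
\item $\liminf_{k\to\infty}\varpi_p(k,\de)\ge1/C$ for every $0<\de\le1$. Consequently, $L_p$ is not stable Fra\"iss\'e. \qed
\end{enumerate}
\end{corollary}

Thus none of the spaces $L_p$ is a counterexample to \cite[Problem 2.6]{FLMT}. We do not settle that problem for general spaces. Our proof also leaves the following open.

\begin{problem}
How does the best constant in Theorem \ref{thm:main} depend on $P$?
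\end{problem}

From now on $P$ is fixed and $1/P\le p\le P$. The letters $C$ and $c$ denote positive constants that \emph{depend only on $P$} and may change from line to line. We often use that a fixed power of $d$ is at most $C^d$.

\section{The upper estimate: Quantitative equimeasurability in $L_p$ spaces}\label{sec:upper}

Set $q:=\min\{p,1\}$. A \emph{$q$-seminorm} on $\F^k$ is a function $N\ge0$ such that $N(\lambda u)=|\lambda|N(u)$ and $N(u+v)^q\le N(u)^q+N(v)^q$. It is a \emph{$q$-norm} if it vanishes only at $0$. Every $q$-seminorm is continuous, and if $N_1,N_2$ are $q$-seminorms, then so is $(N_1^p+N_2^p)^{1/p}$. Operators on $L_p$ act on $L_p(\F^k)=(L_p)^k$ coordinatewise. We obtain the upper estimate from a stronger statement, in which one isometry serves all $q$-seminorms.

\begin{theorem}[Quantitative equimeasurability principle]\label{thm:equi}
Let $\de>0$ and $F,G\in L_p(\F^k)$. Suppose that the coordinates of $F$ are linearly independent and that
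\begin{equation}\label{eq:hyp}
\big|\,\nrm{\ip xF}_p^p-\nrm{\ip xG}_p^p\,\big|\le\de\big(\nrm{\ip xF}_p^p+\nrm{\ip xG}_p^p\big)\qquad(x\in\F^k).
\end{equation}
Then there is $g\in\iso(L_p)$ such that, for every $q$-seminorm $N$ on $\F^k$,
\[
\int_0^1N(gF-G)^p\le\big(C\theta_p(k,\de)\big)^p\,I(N),\qquad\text{where } I(N):=\int_0^1\big(N(F)^p+N(G)^p\big).
\]
\end{theorem}

\begin{proof}[\sc Proof of the upper estimate in Theorem \ref{thm:main}]
Let $X\in\age_k(L_p)$ and $\ga,\eta\in\Emb_\de(X,L_p)$. Identify $X$ with $\F^k$ by means of a basis, and write $\ga x=\ip xF$ and $\eta x=\ip xG$. Since $1-(1+\de)^{-2p}\le2P\de$, condition \eqref{eq:hyp} holds with $2P\de$ in place of $\de$. Moreover $\theta_p(k,2P\de)\le(2P)^2\theta_p(k,\de)$. Let $g$ be given by Theorem \ref{thm:equi}. For $x\in X$ and $N:=|\ip x\cdot|$ we have $I(N)\le2^{p+1}\nrm x^p$. Hence $\nrm{g\ga x-\eta x}_p\le C\theta_p(k,\de)\nrm x$.
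\end{proof}

\begin{remark}
Let $p\ge1$, and let $T\in\Emb_\de(X,L_p)$ with $X\in\age_k(L_p)$ and $\de\le1$. The seminorms $N(u)=\nrm{\sum_ju_jz_j}_Z$ show that there is a single $g\in\iso(L_p)$ such that, for every Banach space $Z$ and every $f\in X\otimes Z\subseteq L_p(Z)$,
\[
\nrm{(g\otimes\mathrm{Id}_Z)f-(T\otimes\mathrm{Id}_Z)f}\le C\theta_p(k,\de)\big(\nrm f+\nrm{(T\otimes\mathrm{Id}_Z)f}\big).
\]
\end{remark}

For the rest of this section $F$, $G$ and $\de$ are as in Theorem \ref{thm:equi}, and $\theta:=\theta_p(k,\de)$. We call a real function $\vphi$ on a finite dimensional $\F$-vector space \emph{homogeneous} when it is continuous and $\vphi(\lambda u)=|\lambda|^p\vphi(u)$ for all $\lambda\in\F$. The dual form of Theorem \ref{thm:equi} is the next inequality.

\begin{proposition}\label{prop:dual}
Let $N$ be a $q$-seminorm, and let $\vphi,\psi$ be homogeneous functions on $\F^k$ such that $\vphi(u)-\psi(v)\le N(u-v)^p$ for all $u,v$. Then
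\[
\int_0^1\vphi(F)-\int_0^1\psi(G)\le(C\theta)^pI(N).
\]
\end{proposition}

It will be proved in \S\ref{sub:dual}. We first explain how it is used.

\subsection{The proof of Theorem \ref{thm:equi}}

The Hahn--Banach theorem will give a pair $(F',G')$ of functions that are close to each other and that cannot be distinguished from $F$ and $G$, respectively, by homogeneous functions. We then move $F$ near $F'$ and $G$ near $G'$. This second step is a standard argument (compare \cite[\S3.1]{FLMT}), which we include because we need it for all $p>0$.

Call $g\in\iso(L_p)$ \emph{spatial} if $\int N(gH)^p=\int N(H)^p$ for all $H\in L_p(\F^k)$ and all $q$-seminorms $N$. The spatial isometries form a group.

\begin{lemma}\label{lem:move}
Suppose that $H,H'\in L_p(\F^k)$ satisfy $\int\vphi(H)=\int\vphi(H')$ for every homogeneous $\vphi$. Then there are spatial isometries $g$ for which $\int|gH-H'|^p$ is arbitrarily small.
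\end{lemma}

\begin{proof}
We may assume that $H\ne0$. Write $[u]$ for the class of $u\ne0$ in the projective space of $\F^k$. The hypothesis says that the measure
\[
\mu(A):=\int_{\{H\ne0,\ [H]\in A\}}|H|^p
\]
does not change when $H$ is replaced by $H'$. Fix $\xi>0$. Partition the projective space into finitely many Borel sets $A_i$ of sufficiently small diameter, discard those with $\mu(A_i)=0$, and choose unit vectors $a_i$ with $[a_i]\in A_i$. There are scalar functions $f_i$, with support $\{H\neq0,\ [H]\in A_i\}$ and with $|f_i|=|H|$ there, such that $|H-\sum_if_ia_i|\le\xi|H|$. Define $f_i'$ from $H'$ in the same way. Then $\nrm{f_i}_p^p=\nrm{f_i'}_p^p=\mu(A_i)$. After an arbitrarily small perturbation of $f_1$ and $f_1'$ that preserves their norms, the supports of the $f_i$ partition $(0,1)$, and so do those of the $f_i'$.

The measure spaces $(\supp f_i',|f_i'|^pdt)$ and $(\supp f_i,|f_i|^pdt)$ are standard and atomless, with the same total mass. So there is a measure preserving isomorphism $\tau_i$, modulo null sets, from the first onto the second. The formula $g(\sum_if_ih_i):=\sum_if_i'\cdot(h_i\circ\tau_i)$ defines a spatial isometry with $gf_i=f_i'$. Finally,
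\[
gH-H'=g\Big(H-\sum_if_ia_i\Big)-\Big(H'-\sum_if_i'a_i\Big),
\]
and both terms can be made as small as we wish.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{thm:equi}]
Let $\vep:=C\theta$, with the constant of Proposition \ref{prop:dual}. For a homogeneous function $h$ on $\F^k\times\F^k$, define
\[
\Lambda(h):=\inf\Big\{\vep^pI(N)+\int\psi(G)-\int\vphi(F)\Big\}.
\]
The infimum is over all $q$-seminorms $N$ and homogeneous functions $\vphi,\psi$ on $\F^k$ such that
\[
h(u,v)\le N(u-v)^p+\psi(v)-\vphi(u)\qquad(u,v\in\F^k).
\]
Such triples exist, because $h(u,v)$ is bounded by a multiple of $|u|^p+|v|^p$. Proposition \ref{prop:dual} says that $\Lambda(0)=0$. Triples can be added and multiplied by positive numbers, so $\Lambda$ is finite and sublinear. Let $\ell\le\Lambda$ be a linear functional. Testing with triples having at most one nonzero entry, we see that $\ell(h)\le0$ when $h\le0$, and that
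\[
\ell(\vphi(u))=\int\vphi(F),\qquad\ell(\psi(v))=\int\psi(G),\qquad\ell(N(u-v)^p)\le\vep^pI(N)
\]
for all $\vphi$, $\psi$ and $N$. By the Riesz theorem, $\ell$ is given by a finite positive measure on the projective space of $\F^k\times\F^k$. Lift it to a probability measure on a sphere of the appropriate radius, and let $(F',G')$ be a function on $(0,1)$ with that distribution. Then $\ell(h)=\int h(F',G')$ for every homogeneous $h$.

\begin{claim}
There is $M$, depending on $F$ but not on $N$, such that $N(w)^p\le M|w|^pI(N)$ for all $w\in\F^k$ and all $q$-seminorms $N$.
\end{claim}

\begin{proof}[Proof of Claim]
The function $F$ does not lie almost everywhere in a proper subspace. Hence there are $M_0$ and a set of positive measure of $(t_1,\dots,t_k)\in(0,1)^k$ on which $F(t_1),\dots,F(t_k)$ is a basis whose coordinate functionals have norm at most $M_0$. On this set $N(w)^p\le(kM_0|w|)^p\sum_jN(F(t_j))^p$. Now integrate over the set.
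\end{proof}

By Lemma \ref{lem:move} there are spatial isometries $g_1,g_2$ such that $R:=(g_1F-F')-(g_2G-G')$ satisfies $\int|R|^p\le\vep^p/M$. Set $g:=g_2^{-1}g_1$. Then, for every $N$,
\[
\int N(gF-G)^p=\int N(F'-G'+R)^p\le2^p\Big(\int N(F'-G')^p+\int N(R)^p\Big)\le2^{p+1}\vep^pI(N).\qedhere
\]
\end{proof}

\subsection{The inequality for homogeneous functions}\label{sub:dual}

We regard $\F^k$ as a real space of dimension $d$, and we put $\widehat f(x):=\int f(u)e^{-i\re\ip xu}\,du$. The measure $dx$ is normalized so that the inversion and Plancherel formulas hold without constants. Let $d\lambda$ be the Haar probability measure on $\mathbb T:=\{\lambda\in\F:|\lambda|=1\}$. To $H\in L_p(\F^k)$ we associate its L\'evy measure $\nu_H$ on $\F^k\setminus\{0\}$,
\[
\nu_H(A):=\int_0^1\int_{\mathbb T}\int_0^\infty\mathbf 1_A(t\lambda H(\omega))\,\frac{dt}{t^{p+1}}\,d\lambda\,d\omega .
\]
The following inversion formula is classical in substance (see \cite{Ko}). It is the only place where we need that $p$ is not even.

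\begin{lemma}\label{lem:inversion}
Let $p\notin2\N$. There is $\kappa_p$ with $|\kappa_p|\le C/s_p$ such that
\[
\int f\,d\nu_H=\kappa_p\int\widehat f(x)\,\nrm{\ip xH}_p^p\,dx
\]
whenever $f$ is continuous, has compact support in $\F^k\setminus\{0\}$, and $\int|\widehat f(x)|(1+|x|)^pdx<\infty$.
\end{lemma}

\begin{proof}
Let $T$ be the sum of the terms of degree less than $p$ in the Taylor series of the cosine. As $p\notin2\N$, the following well-known integral converges absolutely:
\[
\int_0^\infty\big(\cos t-T(t)\big)\frac{dt}{t^{p+1}}=-\frac{\pi}{2\Gamma(p+1)\sin(\pi p/2)}=:\kappa .
\]
Since $f$ vanishes near $0$, differentiation of the Fourier inversion formula gives $\int\widehat f(x)(\re\ip xu)^jdx=0$ for all integers $0\le j<p$. Therefore
\[
\tfrac12\big(f(tu)+f(-tu)\big)=\int\widehat f(x)\,(\cos-T)(t\re\ip xu)\,dx .
\]
By Fubini's theorem, the integral of this against $t^{-p-1}dt$ is $\kappa\int\widehat f(x)|\re\ip xu|^pdx$. Put $u=\lambda H(\omega)$ and integrate in $\lambda$ and $\omega$. We obtain the formula with $\kappa_p:=\kappa\int_{\mathbb T}|\re\lambda|^pd\lambda$.
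\end{proof}

In the next two lemmas $N$ is a $q$-norm on $\F^k$, and
\[
\rho:=N^q,\qquad a:=p/q,\qquad B:=\{N\le1\},\qquad|x|_*:=\max_{u\in B}|\ip xu| .
\]
Thus $\rho$ is subadditive and $\rho^a=N^p$. It is essential that the constants do not depend on $N$.

\begin{lemma}\label{lem:kernel}
There is a probability density $K\in L_2(\F^k)$, supported in $B$, such that
\[
\Big(\int|\widehat K(x)|^2|x|_*^{2p}\,dx\Big)^{1/2}\le C^d\vol(B)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Choose a real basis $w_1,\dots,w_d\in B$ whose determinant has maximal absolute value. By Cramer's rule, the points of $B$ have coordinates in $[-1,1]$ in this basis. Since $B$ is balanced, it follows that $|x|_*\le d\max_l|\re\ip x{w_l}|$.

Let $\tau:=(2Pd)^{-1/q}$, and let $K_0$ be the uniform probability density on $2^{-1/q}B$. Let $K$ be the density of
\[
U+\tau\sum_{l=1}^d\sum_{i=1}^P\xi_{li}w_l,
\]
where $U$ has density $K_0$, the $\xi_{li}$ are uniform on $[-1,1]$, and all are independent. The value of $\rho$ at this vector is at most $\frac12+Pd\tau^q=1$. Moreover,
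\[
|\widehat K(x)|=|\widehat{K_0}(x)|\prod_{l=1}^d\Big|\frac{\sin(\tau\re\ip x{w_l})}{\tau\re\ip x{w_l}}\Big|^P\le|\widehat{K_0}(x)|\min\Big\{1,\frac d{\tau|x|_*}\Big\}^P .
\]
As $p\le P$, we get $|\widehat K(x)|\,|x|_*^p\le(d/\tau)^p|\widehat{K_0}(x)|$. Finally, $(d/\tau)^p\le C^d$ and $\nrm{\widehat{K_0}}_2^2=2^{d/q}/\vol(B)$.
\end{proof}

\begin{lemma}[Insertion of a smooth function]\label{lem:insert}
Let $\Phi,\Psi$ be continuous real functions on $\F^k$ that vanish outside $\{3\le\rho\le5\}$ and satisfy
\begin{equation}\label{eq:pair}
\Phi(u)-\Psi(v)\le6^a\rho(u-v)^a\qquad(u,v\in\F^k).
\end{equation}
Let $r=2^{-J/q}$ with $J\in\N$. Then there is a continuous function $f$, vanishing outside $\{2\le\rho\le6\}$ and with $\widehat f\in L_1$, such that
\[
\Phi-Cr^p\le f\le\Psi+Cr^p\qquad\text{and}\qquad\int|\widehat f(x)|\,|x|_*^p\,dx\le C^dr^{-d/2}.
\]
\end{lemma}

\begin{proof}
For $j\ge0$ set $r_j:=2^{-j/q}$, so that $r_jB=\{\rho\le2^{-j}\}$, and define
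\[
e_j:=30^ar_j^p,\qquad\Phi_j(u):=\max_{w\in r_jB}\Phi(u+w),\qquad\Psi_j(u):=\min_{w\in r_jB}\Psi(u+w).
\]
These functions are continuous, and $\Phi_j-\Psi_j\le6^a(2\cdot2^{-j})^a\le e_j$ by \eqref{eq:pair}. For $j\ge1$ let $K_j(u):=r_j^{-d}K(u/r_j)$, with $K$ from Lemma \ref{lem:kernel}. We construct continuous functions $f_j$ such that
\begin{equation}\label{eq:sandwich}
\Phi_j-e_j\le f_j\le\Psi_j+e_j .
\end{equation}
Taking $v=0$ or $u=0$ in \eqref{eq:pair} shows that $\Phi\le30^a$ and $\Psi\ge-30^a$. So we can start with $f_0:=0$.

Suppose that $f_{j-1}$ is defined. If $w\in r_jB$, then $u+r_jB\subseteq u-w+r_{j-1}B$. Hence $\Phi_{j-1}(u-w)\ge\Phi_j(u)$ and $\Psi_{j-1}(u-w)\le\Psi_j(u)$. Averaging in $w$ gives
\begin{equation}\label{eq:smoothed}
\Phi_j-e_{j-1}\le K_j*f_{j-1}\le\Psi_j+e_{j-1}.
\end{equation}
Let $f_j(u)$ be the point of the nonempty interval $[\Phi_j(u)-e_j,\Psi_j(u)+e_j]$ nearest to $(K_j*f_{j-1})(u)$. Then \eqref{eq:sandwich} holds, and $h_j:=f_j-K_j*f_{j-1}$ satisfies $|h_j|\le e_{j-1}$. For $j\ge1$, both $\Phi_j$ and $\Psi_j$ vanish outside the set $\{2+2^{-j}\le\rho\le6-2^{-j}\}$. By induction, so do $K_j*f_{j-1}$, $f_j$ and $h_j$.

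Set $f:=K_{J+1}*f_J$. It has the required support, and $\Phi-e_J\le f\le\Psi+e_J$ by \eqref{eq:smoothed}. Unwinding the construction, we find
\[
f=\sum_{j=1}^JK_{J+1}*\dots*K_{j+1}*h_j,\qquad\text{so that}\qquad|\widehat f\,|\le\sum_{j=1}^J|\widehat{K_{j+1}}|\,|\widehat{h_j}| .
\]
In particular $\widehat f\in L_1$. By Plancherel's formula and Lemma \ref{lem:kernel},
\begin{align*}
\nrm{\widehat{h_j}}_2&\le e_{j-1}\big(6^{d/q}\vol(B)\big)^{1/2}\le C^dr_{j+1}^p\vol(B)^{1/2},\\
\big\|\widehat{K_{j+1}}\,|\cdot|_*^p\big\|_2&\le C^dr_{j+1}^{-p-d/2}\vol(B)^{-1/2}.
\end{align*}
The Cauchy--Schwarz inequality now gives $\int|\widehat f\,|\,|x|_*^p\,dx\le C^d\sum_{j=1}^Jr_{j+1}^{-d/2}\le C^dr^{-d/2}$.
\end{proof}

\begin{proof}[\sc Proof of Proposition \ref{prop:dual}]
The hypothesis with $v=0$ or $u=0$ gives $\vphi\le N^p$ and $-\psi\le N^p$. So the left-hand side is always at most $I(N)$, and we may assume that $\theta$ is smaller than any prescribed constant $c$. In particular, $p\notin2\N$ and $\de/s_p=\theta^{p+d/2}$. Replacing $N^p$ by $N^p+\xi|\cdot|^p$ and letting $\xi\to0$ at the end, we may assume that $N$ is a $q$-norm. By scaling, we may assume that $I(N)=1$.

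Let $\chi(t):=\max\{0,1-|t-4|\}$ and $\chi_u:=\chi(\rho(u))$, so that $|\chi_u-\chi_v|\le\rho(u-v)$. Define $\Phi(u):=\chi_u^a\vphi(u)$ and $\Psi(u):=\chi_u^a\psi(u)$.

\begin{claim}
$\Phi$ and $\Psi$ satisfy \eqref{eq:pair}.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $p\ge1$, so that $a=p$ and $\rho=N$. Then
\[
\Phi(u)-\Psi(v)=\vphi(\chi_uu)-\psi(\chi_vv)\le N(\chi_uu-\chi_vv)^p .
\]
Unless $\chi_u=\chi_v=0$, one of the two points, say $u$, has $N(u)\le5$. In that case
\[
N(\chi_uu-\chi_vv)\le\chi_vN(u-v)+|\chi_u-\chi_v|N(u)\le6N(u-v).
\]
Suppose that $p<1$, so that $a=1$ and $\rho=N^p$. The case $\chi_u=\chi_v$ is clear. If $\chi_u>\chi_v$, then $\vphi(u)\le\rho(u)\le5$, and
\[
\Phi(u)-\Psi(v)=\chi_v\big(\vphi(u)-\psi(v)\big)+(\chi_u-\chi_v)\vphi(u)\le6\rho(u-v).
\]
The case $\chi_u<\chi_v$ is symmetric, using $-\psi\le\rho$.
\end{proof}

Integration along rays gives
\[
\int\Phi\,d\nu_F=b\int_0^1\vphi(F),\qquad\int\Psi\,d\nu_G=b\int_0^1\psi(G),\qquad b:=\frac1q\int_3^5\chi(t)^a\frac{dt}t\ge c,
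\]
and also $(\nu_F+\nu_G)(\{\rho\ge1\})=I(N)/p\le P$. Let $r=2^{-J/q}$, and let $f$ be given by Lemma \ref{lem:insert}. Since $\Phi$, $\Psi$ and $f$ all vanish on $\{\rho<1\}$,
\[
b\Big(\int_0^1\vphi(F)-\int_0^1\psi(G)\Big)\le\int f\,d(\nu_F-\nu_G)+Cr^p .
\]
We have $|\ip xu|\le|x|_*N(u)$ and $I(N)=1$. So the right-hand side of \eqref{eq:hyp} is at most $\de|x|_*^p$, and Lemmas \ref{lem:inversion} and \ref{lem:insert} yield
\[
\Big|\int f\,d(\nu_F-\nu_G)\Big|\le\frac{C\de}{s_p}\int|\widehat f(x)|\,|x|_*^p\,dx\le C_1^d\,\theta^{p+d/2}r^{-d/2}=\theta^p\Big(\frac{C_1^2\theta}r\Big)^{d/2},
\]
where $C_1$ depends only on $P$. As $\theta$ is small, we can choose $J\in\N$ with $C_1^2\theta\le r\le2^{1/q}C_1^2\theta$. Then both terms are at most $C\theta^p$. This proves the proposition, because $p\ge1/P$.
\end{proof}

\section{The lower estimate: Almost isometric copies that are far apart}\label{sec:lower}

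Throughout this section $k\ge2$ and $m:=2P+4$. We write vectors of $\F^k$ as $x=(x_0,x')$ with $x'=(x_1,\dots,x_{k-1})$, and $e_1,\dots,e_{k-1}$ is the unit basis of $\F^{k-1}$. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. The lower estimate rests on the existence of two probability measures with separated supports and almost the same $p$-th moments.

\begin{proposition}\label{prop:signs}
For every $0<r\le1/(m+1)$ there are a finite $r$-separated set $S\subseteq\{z\in\F^{k-1}:|z|\le2\}$ and real numbers $(w_z)_{z\in S}$ such that $\sum_zw_z^+=\sum_zw_z^-=1$ and
\[
\Big|\sum_{z\in S}w_z\,|\ip x{(1,z)}|^p\Big|\le C^ds_p\,r^{p+d/2}|x|^p\qquad(x\in\F^k).
\]
\end{proposition}

\subsection{The proof of the lower estimate in Theorem \ref{thm:main}}

We use the Banach--Lamperti theorem \cite{Lam} in the following form: for $0<p<\infty$, $p\ne2$, a linear isometry of $L_p$ maps disjointly supported functions to disjointly supported functions.

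Let $\theta:=\theta_p(k,\de)$ and $r:=c_0\theta$, where $c_0\le1/(m+1)$ will depend only on $P$. Take $S$ and $(w_z)$ from Proposition \ref{prop:signs}. Let $b_0:=(1,3e_1)$ and $b_l:=(0,e_l)$ for $1\le l<k$. Choose normalized and pairwise disjointly supported functions $f_z$ ($z\in S$) and $f_l'$ ($0\le l<k$) in $L_p$, and set
\[
H:=k^{-1/p}\sum_{l<k}f_l'b_l,\qquad F:=H+\sum_{z\in S}(w_z^+)^{1/p}f_z\cdot(1,z),\qquad G:=H+\sum_{z\in S}(w_z^-)^{1/p}f_z\cdot(1,z).
\]
Define $\ga x:=\ip xF$ and $\eta x:=\ip xG$. Since $|x|\le4\sqrt k\max_l|\ip x{b_l}|$, we have
\[
|x|^p\le k(4\sqrt k)^p\nrm{\ga x}_p^p\le C^d\nrm{\ga x}_p^p .
\]
So $\nrm x:=\nrm{\ga x}_p$ turns $\F^k$ into an isometric copy $X$ of a $k$-dimensional subspace of $L_p$, and $\ga$ is an isometric embedding of $X$. By Proposition \ref{prop:signs} and the inequality $s_p\theta^{p+d/2}\le\de$,
\[
\big|\,\nrm{\eta x}_p^p-\nrm x^p\big|\le C_2^d\,s_p\,r^{p+d/2}\nrm x^p\le(C_2^2c_0)^{d/2}\de\,\nrm x^p ,
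\]
where $C_2$ depends only on $P$. Choose $c_0$ so that $C_2^2c_0\le1-2^{-1/P}$. For $0<\de\le1$,
\[
(1-2^{-1/P})\de\le1-(1+\de)^{-p}\le(1+\de)^p-1 .
\]
As $d\ge2$, it follows that $\eta\in\Emb_\de(X,L_p)$.

Now let $g\in\iso(L_p)$. By the Banach--Lamperti theorem, almost every value of $gF$ lies on one of the lines $\F b_l$, or on a line $\F(1,z')$ with $w_{z'}>0$. If $w_z<0$, then $(1,z)$ is at distance at least $r/4$ from all these lines. This is clear for $\F b_l$ with $l\ge1$. The others have the form $\F(1,z')$ with $|z'|\le3$ and $|z-z'|\ge r$, and for every $\lambda\in\F$
\[
r\le|z-\lambda z'|+3|1-\lambda|\le4\,|(1,z)-\lambda(1,z')| .
\]
Integrating over the supports of the functions $f_z$ with $w_z<0$, we obtain
\[
\int|gF-G|^p\ge(r/4)^p,\qquad\text{while}\qquad\int|F|^p\le2\cdot4^p .
\]
The average of $|\ip xu|^p$ over the Euclidean sphere $\{|x|=1\}$ is a fixed positive multiple of $|u|^p$. So averaging the inequality $\nrm{\ip x{gF-G}}_p^p\le\nrm{g\circ\ga-\eta}^p\nrm{\ip xF}_p^p$ gives
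\[
\int|gF-G|^p\le\nrm{g\circ\ga-\eta}^p\int|F|^p .
\]
Hence $\nrm{g\circ\ga-\eta}\ge2^{-1/p}r/16\ge c\,\theta$ for every $g\in\iso(L_p)$. \qed

\subsection{The construction of the weights}

The weights will form a combination of finite differences of order $m$, with Gaussian coefficients conditioned on a suitable event. Combinations of translates of $|z|^p$ that decay at infinity also appear in \cite[\S4.2]{FLMT}. Here we need to see how they depend on $p$. For $u,h\in\F$, set
\[
D_p(u,h):=\sum_{j=0}^m(-1)^j\binom mj|u+jh|^p,\qquad\alpha:=\frac1{2P}.
\]

\begin{lemma}\label{lem:diff}
If $|h|,|h'|\le1$ and $|u-u'|\le1$, then
\[
|D_p(u,h)|\le\frac{Cs_p}{(1+|u|)^3},\qquad|D_p(u,h)-D_p(u',h')|\le\frac{Cs_p\,(|u-u'|+|h-h'|)^\alpha}{(1+|u|)^3}.
\]
\end{lemma}

\begin{proof}
With the convention $0^\zeta=0$, the function $\zeta\mapsto D_\zeta(u,h)$ is holomorphic on $\re\zeta>0$. Consider the rectangle $Q:=\{\alpha\le\re\zeta\le2P+1,\ |\im\zeta|\le1\}$. We first check that both inequalities hold for $D_\zeta$ without the factor $s_p$, uniformly for $\zeta\in Q$.

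If $|u|\le2m+2$, this is because the functions $|\cdot|^\zeta$ are uniformly $\alpha$-H\"older on bounded sets. If $|u|>2m+2$, write
\[
D_\zeta(u,h)=(-1)^m\int_{[0,1]^m}\big(\partial_h^m|\cdot|^\zeta\big)\big(u+(t_1+\dots+t_m)h\big)\,dt,
\]
where $\partial_h$ is the real directional derivative. For $|z|\ge1$, the derivatives of $|z|^\zeta$ of orders $m$ and $m+1$ are at most $C|z|^{\re\zeta-m}\le C|z|^{-3}$. So $D_\zeta$ and its gradient are at most $C|u|^{-3}$ on the segment from $(u,h)$ to $(u',h')$, which gives both inequalities.

If $\zeta\in Q$ is an even integer, then $|u+jh|^\zeta$ is a polynomial in $j$ of degree less than $m$, so $D_\zeta=0$. Hence $D_\zeta(u,h)/\sin(\pi\zeta/2)$ is holomorphic in a neighborhood of $Q$. On the boundary of $Q$ we have $|\sin(\pi\zeta/2)|\ge c$. The maximum principle, applied to this quotient and to its increment, finishes the proof.
\end{proof}

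We also use \v Sid\'ak's inequality \cite{Si}: if $Y_1,\dots,Y_L$ are centered and jointly Gaussian, then
\[
\Pr(|Y_i|\le t_i\text{ for all }i)\ge\prod_i\Pr(|Y_i|\le t_i).
\]
It extends to countable families by monotone convergence.

\begin{proof}[\sc Proof of Proposition \ref{prop:signs}]
Let $\beta:=\dim_\R\F$ and $n:=d-\beta=\dim_\R\F^{k-1}$. Let $z_1,\dots,z_M$ be a maximal $(m+1)r$-separated subset of the unit ball of $\F^{k-1}$. By comparison of volumes,
\begin{equation}\label{eq:M}
\big((m+1)r\big)^{-n}\le M\le(3/r)^n .
\end{equation}
The points $z_i+jre_1$, for $1\le i\le M$ and $0\le j\le m$, are distinct and form an $r$-separated set $S$ in the ball of radius $2$. Put $u_i(x):=\ip x{(1,z_i)}$, and define $v(x)\in\R^M$ by
\[
v_i(x):=\sum_{j=0}^m(-1)^j\binom mj|\ip x{(1,z_i+jre_1)}|^p=r^pD_p\big(u_i(x)/r,\,x_1\big).
\]

\begin{claim}
There is $\sigma\le C^ds_p\,r^{p+(\beta-n)/2}$ such that, for all unit vectors $x,y$ with $|x-y|\le r/2$,
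\[
|v(x)|\le\sigma\qquad\text{and}\qquad|v(x)-v(y)|\le\sigma\,(|x-y|/r)^\alpha .
\]
\end{claim}

\begin{proof}[Proof of Claim]
We first show that, for $t\ge1$,
\begin{equation}\label{eq:slab}
\#\{i:|u_i(x)|\le tr\}\le C^dt^\beta r^{\beta-n}.
\end{equation}
If $tr\ge1/2$, this follows from \eqref{eq:M}. Suppose that $tr<1/2$ and that the set is not empty. Then $|x'|\ge1/4$, since otherwise $|u_i(x)|\ge|x_0|-|x'|>1/2$ for all $i$. So the points $z_i$ in question lie within $4tr$ of the affine subspace $\{z:x_0+\ip{x'}z=0\}$, which has real codimension $\beta$. The open balls of radius $r/2$ around them are disjoint. They lie in the product of a $\beta$-dimensional ball of radius $5tr$ and an $(n-\beta)$-dimensional ball of radius $2$. The ratio of the volumes of the unit balls of $\R^{n-\beta}$ and $\R^n$ is at most $Cn$, and \eqref{eq:slab} follows.

Summing \eqref{eq:slab} over dyadic values of $t$, and using $\beta\le2$, we get
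\[
\sum_i\big(1+|u_i(x)|/r\big)^{-6}\le C^dr^{\beta-n}.
\]
Now apply Lemma \ref{lem:diff}, noting that $|u_i(x)-u_i(y)|\le\sqrt2\,|x-y|\le r$ and $|x_1-y_1|\le|x-y|/r$.
\end{proof}

\begin{claim}
There is $\xi\in\R^M$ such that $\sum_i|\xi_i|\ge M/8$ and $|\ip\xi{v(x)}|\le C\sqrt n\,\sigma$ for every unit vector $x$.
\end{claim}

\begin{proof}[Proof of Claim]
Since $v(\lambda x)=v(x)$ for $|\lambda|=1$, it is enough to consider $x$ in $\Sigma:=\{|x|=1,\ x_0\in\R\}$, which is a Euclidean sphere of dimension $n$. For $l\ge0$ let $\Sigma_l$ be a maximal $2^{-l-1}r$-separated subset of $\Sigma$. For $0<t\le1$, comparison with the volume of a spherical shell shows that a $t$-separated subset of $\Sigma$ has at most $2(n+1)(3/t)^n\le(12/t)^n$ points. So, by \eqref{eq:M},
\[
\#\Sigma_l\le\big(24(m+1)2^l\big)^nM .
\]
For $x\in\Sigma_0$ put $v_{0,x}:=v(x)$. For $l\ge1$ and $x\in\Sigma_l$, choose $x^-\in\Sigma_{l-1}$ with $|x-x^-|\le2^{-l}r$, and put $v_{l,x}:=v(x)-v(x^-)$. By the previous claim, $|v_{l,x}|\le2^{-l\alpha}\sigma$.

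Let $\xi$ be a standard Gaussian vector in $\R^M$, and let $t_l:=A\sqrt{n(l+1)}$ with $A\ge2$. Consider the event $\mathcal E$ that
\[
|\ip\xi{v_{l,x}}|\le t_l2^{-l\alpha}\sigma\qquad\text{for all }l\ge0\text{ and all }x\in\Sigma_l .
\]
Each of these conditions fails with probability at most $e^{-t_l^2/2}\le1/2$. By \v Sid\'ak's inequality,
\[
\Pr(\mathcal E)\ge\exp\Big(-2M\sum_{l\ge0}\big(24(m+1)2^le^{-A^2(l+1)/2}\big)^n\Big)\ge e^{-M},
\]
provided that $A$ is large enough in terms of $P$ alone. On the other hand, bounding the Gaussian density by its maximum,
\[
\Pr\Big(\sum_i|\xi_i|\le M/8\Big)\le(2\pi)^{-M/2}\frac{(M/4)^M}{M!}\le\Big(\frac e{4\sqrt{2\pi}}\Big)^M<e^{-M}.
\]
So some $\xi\in\mathcal E$ has $\sum_i|\xi_i|\ge M/8$. For $x\in\Sigma_L$, the vector $v(x)$ is a telescoping sum of one vector $v_{l,\cdot}$ for each $l\le L$. Hence
\[
|\ip\xi{v(x)}|\le\sigma\sum_{l\ge0}t_l2^{-l\alpha}\le C\sqrt n\,\sigma .
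\]
Since $\bigcup_L\Sigma_L$ is dense in $\Sigma$ and $v$ is continuous, the same holds for every $x\in\Sigma$.
\end{proof}

Take such a $\xi$, and define
\[
W:=2^{m-1}\sum_i|\xi_i|,\qquad w_{z_i+jre_1}:=\frac{(-1)^j}W\binom mj\xi_i .
\]
Then $\sum_zw_z^+=\sum_zw_z^-=1$, and $W\ge M/8\ge C^{-d}r^{-n}$ by \eqref{eq:M}. For $|x|=1$,
\[
\Big|\sum_{z\in S}w_z|\ip x{(1,z)}|^p\Big|=\frac{|\ip\xi{v(x)}|}W\le C^ds_p\,r^{p+(\beta-n)/2+n}=C^ds_p\,r^{p+d/2}.
\]
The general case follows by homogeneity.
\end{proof}

\end{document}
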